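\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Ordinary deformations, middle convolution and the inverse Galois problem.\\
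Symplectic groups of all ranks over one finite field.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d$ be a positive integer. We show that there is a set of primes $\ell$ of positive density for which \emph{all} the simple groups $\PSp_n(\F_{\ell^d})$, $n=2,4,6,\dots$, are Galois groups over $\Q$.

In large dimension we construct regular extensions of $\Q(t)$ by middle convolution. In the remaining dimensions we deform the symmetric powers of a single ordinary newform. The fields of traces of the resulting compatible systems have a common $p$-adic completion, so that one Chebotarev condition serves for all of them.
\end{abstract}

\section{Introduction}\label{sec:intro}

Arias-de-Reyna, Dieulefait, Shin and Wiese \cite{ADSW} proved that, once $d$ and an even integer $n$ are fixed, one of the groups $\PSp_n(\F_{\ell^d})$ and $\PGSp_n(\F_{\ell^d})$ is a Galois group over $\Q$ for a positive density of primes $\ell$. Their set of primes depends on $n$, and nothing forces the sets belonging to different values of $n$ to meet. In this article we remove the dependence on $n$, and we always obtain the simple group.

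\begin{thm}\label{thm:main}
For every positive integer $d$ there is a set of primes of positive Dirichlet density such that, for every $\ell$ in this set and every even $n\ge 2$, the simple group $\PSp_n(\F_{\ell^d})$ is a Galois group over $\Q$. If $n$ exceeds a bound depending only on $d$, it is the Galois group of a regular extension of $\Q(t)$.
\end{thm}

Thus there are infinitely many finite fields of each degree over which the inverse Galois problem is solved for the whole symplectic series. Since the groups are simple and pairwise non-isomorphic, the profinite group $\prod_n\PSp_n(\F_{\ell^d})$ is a Galois group over $\Q$ as well. The set of primes is a Chebotarev set from which a set of density zero has been removed. We do not obtain a set of density one, let alone all primes, and we give no explicit lower bound for the density.

The case $n=2$ of \cite{ADSW} is due to Dieulefait and Wiese \cite{DW}. Khare, Larsen and Savin \cite{KLS} fix $n$ and $\ell$ and find infinitely many exponents, which they cannot prescribe. Geometric methods give classical groups over non-prime fields when the rank is large in terms of the field; see \cite{TV}, \cite{DR00} and, for recent work on type $A$, \cite{DR23} and \cite{Ne}. The closest model for Theorem~\ref{thm:main} is Zywina's realisation \cite{Zy2} of the odd-dimensional simple orthogonal groups over all prime fields $\F_\ell$ with $\ell\ge5$.

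A compatible system gives a group over $\F_{\ell^d}$ when its field of traces has a prime of degree $d$ above $\ell$. The difficulty is that these fields are almost unknown, so that the conditions on $\ell$ arising in different dimensions might contradict each other. We therefore build all the systems from one newform $f$, ordinary at a prime $p$. By a theorem of Newton and Thorne, the space of ordinary symplectic deformations of $\Sym^{n-1}\rho_f$ is \'etale over weight space at that representation. A small change of weight then enlarges the monodromy group to $\Sp_n$ and leaves the $p$-adic field of definition unchanged. One element of the decomposition group at $p$ now has an orbit of length $d$ in each dimension. This works only when $n$ is small compared with $p$. We cover all other $n$ by a geometric construction whose range depends on $\ell$ only through a congruence.

Several ingredients are borrowed. Zywina \cite{Zy1} used a form of weight three to reach $\mathrm{PSL}_2$ instead of $\mathrm{PGL}_2$. Symmetric powers are deformed to other weights in \cite{BCG}, and Patrikis \cite{Pa} determines monodromy groups from a regular unipotent element and the Hodge--Tate weights. Middle convolution is due to Katz \cite{Ka96}; it was brought to the inverse Galois problem by Dettweiler and Reiter \cite{DR00} and V\"olklein \cite{Vo}, and dihedral covers serve as input in \cite{De}. Twisting by $\Q(\sqrt\ell)$ in order to make the multiplier a square goes back to Shih \cite{Sh}.

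Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:newform} we choose $f$ and $p$, and in Section~\ref{sec:systems} we construct the compatible systems. Section~\ref{sec:mc} treats large dimensions. The two constructions are combined in Section~\ref{sec:conclusion}.

\section{Symplectic compatible systems and their images}\label{sec:prelim}

Throughout, $n$ is even. We write $G_v$ and $I_v$ for a decomposition group and an inertia group of $G_\Q$ at $v$. Frobenius elements are arithmetic, $\chi$ is the cyclotomic character, and $\varepsilon$ is the quadratic character of conductor $4$.

A $p$-adic representation of $G_p$ is \emph{ordinary with exponents} $e_1>\dots>e_s$ if it has a stable filtration $0=V_0\subset\dots\subset V_s$ such that $I_p$ acts on $V_i/V_{i-1}$ by $\chi^{e_i}$. Such a representation is semistable, and up to sign its Hodge--Tate weights and its Frobenius slopes are the $e_i$ \cite{PR}. The monodromy operator shifts slopes by one, so the representation is crystalline if no two exponents differ by one.

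The first result is \cite[Theorem 5.5.1]{BLGGT}, combined with Lemmas 1.4.3 and 5.3.1 of that paper. Fix an embedding $\Qb\subset\Qb_p$.

\begin{thm}\label{thm:blggt}
Let $p\ge 2(n+1)$ and let $\rho:G_\Q\to\GSp_n(\Qb_p)$ be continuous and unramified almost everywhere, with odd multiplier. Suppose that $\rho|_{G_p}$ is crystalline and ordinary with $n$ distinct exponents, and that $\overline\rho|_{G_{\Q(\zeta_p)}}$ is irreducible. Then there are a number field $M\subset\Qb$ and a strictly compatible system of semisimple representations $\rho_\lambda:G_\Q\to\GL_n(M_\lambda)$ whose member at the given place above $p$ is $\rho$.
\end{thm}

Strict compatibility includes the following. At almost all primes the characteristic polynomial of Frobenius has coefficients in $M$ and is independent of $\lambda$. The Hodge--Tate weights are independent of $\lambda$, and so is the Frobenius-semisimple Weil--Deligne representation at any prime $v$, as long as $\lambda\nmid v$.

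\begin{thm}[Newton--Thorne]\label{thm:nt}
Let $\rho_f$ be a $p$-adic representation attached to a newform of weight at least $2$ without complex multiplication. Let $G_\Q$ act on $\fg=\mathfrak{sp}_n$ by conjugation through $\Sym^{n-1}\rho_f$. Then the Bloch--Kato Selmer group $H^1_f(\Q,\fg)$ is zero.
\end{thm}

Indeed, $\Sym^{n-1}\rho_f$ is cuspidal automorphic by \cite{NT1}. The Zariski closure of the image of $G_{\Q(\zeta_{p^\infty})}$ contains $\Sym^{n-1}\SL_2$, so this image is enormous in the sense of \cite{NT2}. The vanishing theorem for totally real fields in \cite[\S5]{NT2} therefore applies.

\begin{thm}[{\cite[Theorem 1.1]{ADW}}]\label{thm:transv}
Let $k$ be a finite field of characteristic at least $5$, and let $\Gamma\subset\GSp_n(k)$ be an irreducible subgroup containing a nontrivial transvection. Then either $\Gamma$ permutes the summands of a decomposition of $k^n$ into at least two nondegenerate subspaces, or the transvections in $\Gamma$ generate a conjugate of $\Sp_n(k_0)$ for a subfield $k_0$ of $k$.
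\end{thm}

We write $\mu(g)$ for the multiplier of a similitude $g$.

\begin{lem}\label{lem:normal}
Let $k$ be a finite field of characteristic $\ell\ge5$, and let $\Gamma\subset\GSp_n(\Fb_\ell)$ contain $\Sp_n(k)$ as a normal subgroup.
\begin{enumerate}[(a)]
\item We have $\Gamma\subset\Fb_\ell^\times\,\GSp_n(k)$, and the elements $\tr(g)^2/\mu(g)$, $g\in\Gamma$, generate $k$.
\item If all traces of elements of $\Gamma$ lie in $k$ and all multipliers are squares in $k$, then the projective image of $\Gamma$ is $\PSp_n(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $g\in\Gamma$ normalises the $k$-span $M_n(k)$ of $\Sp_n(k)$. By the Skolem--Noether theorem $g=zg_0$, with $z$ scalar and $g_0\in\GSp_n(k)$. Hence $\tr(g)^2/\mu(g)\in k$. Every element of $k$ is the trace of an element of $\Sp_n(k)$, and the squares generate $k$. This proves (a). For (b), multiply $g$ by an element of $\Sp_n(k)$ so that $\tr g_0\ne0$. Then $z\in k$, and $\mu(g_0)=\mu(g)/z^2$ is a square in $k$.
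\end{proof}

\begin{lem}\label{lem:larsen}
Let $\rho_\lambda:G_\Q\to\GL_n(M_\lambda)$ be a compatible system of semisimple representations. Suppose that for almost all $\lambda$ the Zariski closure of the image lies between $\Sp_n$ and $\GSp_n$. Then for $\ell$ in a set of Dirichlet density one and every $\lambda\mid\ell$, a conjugate of the image of $\overline\rho_\lambda$ contains $\Sp_n(k)$ as a normal subgroup, for some finite field $k$.
\end{lem}

\begin{proof}
The representations $\bigoplus_{\lambda\mid\ell}\rho_\lambda$, viewed over $\Q_\ell$, form a compatible system with rational coefficients. Let $\Gamma_\ell$ be the image, let $H$ be the identity component of its Zariski closure, and let $H^{\rm sc}$ be the simply connected cover of the derived group of $H$. Let $\Gamma^{\rm sc}_\ell\subset H^{\rm sc}(\Q_\ell)$ be the preimage of the image of $\Gamma_\ell\cap H(\Q_\ell)$ in the adjoint group. Larsen \cite[Theorem 3.17]{La} shows that $\Gamma_\ell^{\rm sc}$ is hyperspecial for a set of primes of density one.

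Take a large such $\ell$. Over $\Qb_\ell$ the group $H^{\rm sc}$ is a product of copies of $\Sp_n$, and each $\rho_\lambda$ gives the standard representation of one of them. As $H^{\rm sc}$ is unramified and type $C$ has no diagram automorphisms, $\Gamma^{\rm sc}_\ell=\prod_i\Sp_n(\cO_{F_i})$ for unramified extensions $F_i$ of $\Q_\ell$. This group is topologically perfect, so its image in $H(\Q_\ell)$ lies in $\Gamma_\ell$. That image is normalised by $\Gamma_\ell$. Thus the image of $\rho_\lambda$ has a normal subgroup conjugate to some $\Sp_n(\cO_{F_i})$, and we reduce modulo $\lambda$.
\end{proof}

\section{Existence of a newform and an ordinary prime with prescribed properties}\label{sec:newform}

The prime $m$ in the next proposition will separate the small dimensions from the large ones. It has to be small compared with $p$, and so it must be chosen before $p$.

\begin{prop}\label{prop:seed}
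Let $d\ge1$. There are primes $m,q>3$ and $p\ne q$, an embedding $\Qb\subset\Qb_p$, and a newform $f$ of weight $3$, level $12q^2$ and character $\varepsilon$ with the following properties. Let $L$ be the closure in $\Qb_p$ of the coefficient field of $f$, and let $\rho_f:G_\Q\to\GL_2(\cO_L)$ be the associated representation, of determinant $\varepsilon\chi^2$.
\begin{enumerate}[(i)]
\item $p>4m+2$ and $p\equiv1\pmod{12}$. If $d$ is odd, then $m\equiv3\pmod 4$.
\item $L/\Q_p$ is unramified, $d$ divides $[L:\Q_p]$, and $p$ has order $2[L:\Q_p]$ modulo $m$.
\item $\rho_f|_{G_p}$ is ordinary with exponents $2,0$, and the image of $\overline\rho_f$ contains $\SL_2(\F_p)$.
\item $f$ is an unramified twist of the Steinberg representation at $3$, and is a principal series at $2$ and at $q$. In particular $f$ has no complex multiplication.
\item The values of $(\tr\rho_f)^2/\det\rho_f$ generate $L$ over $\Q_p$.
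\end{enumerate}
\end{prop}

\begin{proof}
\emph{The form.} Choose a prime $s>3$ with $s\equiv1\pmod{2d}$, a prime $q\equiv1\pmod s$, and a character $\psi$ modulo $q$ of order $s$. In the dimension formula \cite{CO} there are no elliptic terms at levels divisible by $4$, and the cuspidal term at level $12q$ is twice the one at level $4q$. Hence
\[
\dim S_3(12q,\varepsilon\psi^2)-2\dim S_3(4q,\varepsilon\psi^2)=4(q+1)-2(q+1)>0 .
\]
Since $\varepsilon\psi^2$ has conductor $4q$, there is a newform of level $12q$ with this character. Let $f=\sum a_ie^{2\pi\sqrt{-1}\,iz}$ be its twist by $\psi^{-1}$, and let $K$ be the coefficient field of $f$. The form $f$ has level $12q^2$ and character $\varepsilon$, and satisfies (iv). By local-global compatibility, $I_2$ acts in its Galois representations through $1\oplus\varepsilon$, the group $I_q$ acts through $\psi\oplus\psi^{-1}$, and $I_3$ acts unipotently. A Frobenius element at $3$ has trace $4a_3$, where $a_3^2=3\varepsilon(3)=-3$.

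If $a_p\in p\cO_K$, then $a_p/p$ is an integer of $K$ whose conjugates have absolute value at most $2$. So $a_p^2/(\varepsilon(p)p^2)$ lies in a fixed finite set. The projective image of an $\ell$-adic representation attached to $f$ is Zariski dense in $\mathrm{PGL}_2$, so by Chebotarev's theorem such primes $p$ have density zero. Every other $p$ that is unramified in $K$ lies below a place at which $a_p$ is a unit. Moreover, for almost all $p$ the residual image contains $\SL_2(\F_p)$ at every place above $p$ \cite{Ri}.

\emph{The primes $m$ and $p$.} Let $\widetilde K$ be the Galois closure of $K(\zeta_{12s})$. Choose $\tau\in\Gal(\widetilde K/\Q)$ which fixes $\zeta_{12}$ and has order $d$ on $\Q(\zeta_s+\zeta_s^{-1})$. If $d$ is odd, replace $\tau$ by a suitable $\tau^{2^i}$, so that $\tau$ has odd order. We cannot tell in advance which place above $p$ will be ordinary, so we prepare for all possible degrees. Let $D$ be the set of multiples of $d$ that divide the order of $\tau$. For $\delta\in D$ choose distinct primes
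\[
m_\delta\equiv 2\delta+1\pmod{4\delta}
\]
which are unramified in $\widetilde K$. The fields $\widetilde K$ and $\Q(\zeta_{m_\delta})$, $\delta\in D$, are linearly disjoint. Hence a positive density of primes $p$ have Frobenius class $\tau$ in $\widetilde K$ and have order $2\delta$ modulo $m_\delta$ for every $\delta\in D$. Among them we can take $p>\max(q,\,4\max_\delta m_\delta+2)$ and a place above $p$ for which (iii) holds.

The field $L$ is unramified, and its degree $\delta$ divides the order of $\tau$. It contains $\zeta_s+\zeta_s^{-1}$, which is the trace of an element of $I_q$. So $\delta\in D$, and (i) and (ii) hold with $m=m_\delta$.

\emph{Property (v).} Let $\gamma\in\Gal(L/\Q_p)$ fix all values of $(\tr\rho_f)^2/\det\rho_f$. Then $\gamma\rho_f$ and $\rho_f$ have isomorphic adjoint representations, so $\gamma\rho_f\cong\rho_f\otimes\eta$ for a character $\eta$. Comparing determinants gives $\eta^2=1$. Comparing the actions of inertia shows that $\eta$ is unramified outside $2$, and that $\eta|_{I_2}$ is $1$ or $\varepsilon$. Thus $\eta\in\{1,\varepsilon\}$. As $p\equiv1\pmod3$, the nonzero trace $4a_3$ lies in $\Q_p$, and so $\eta(3)=1$. Therefore $\eta=1$. Then $\gamma$ fixes all traces of $\rho_f$, and $\gamma=1$.
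\end{proof}

\section{Compatible systems obtained by deforming symmetric powers}\label{sec:systems}

We keep the notation of Proposition~\ref{prop:seed}. Put $S=\{2,3,q,p,\infty\}$, let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$, and put $\mu_n=(\varepsilon\chi^2)^{n-1}$.

\begin{thm}\label{thm:deform}
For every even $n\le 2m$ there is a continuous representation $\rho_n:G_S\to\GSp_n(\cO_L)$ with multiplier $\mu_n$ such that
\begin{enumerate}[(1)]
\item $\overline\rho_n\cong\Sym^{n-1}\overline\rho_f$;
\item $\rho_n|_{G_p}$ is crystalline and ordinary with $n$ distinct exponents, which do not form an arithmetic progression if $n\ge4$;
\item $\rho_n(I_3)$ contains a unipotent element with a single Jordan block;
\item the values of $(\tr\rho_n)^2/\mu_n$ generate $L$ over $\Q_p$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\rho_2=\rho_f$. Now let $n=2r\ge4$ and $\rho=\Sym^{n-1}\rho_f$. Since $p>n$, this representation takes values in $\GSp_n(\cO_L)$, with multiplier $\mu_n$. It satisfies (1) and (3). It also satisfies (4). Indeed $(\tr\rho)^2/\mu_n$ is the character of
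\begin{equation}\label{eq:cg}
\rho\otimes\rho^\vee=\bigoplus_{j=0}^{n-1}\Sym^{2j}\rho_f\otimes(\det\rho_f)^{-j}.
\end{equation}
The summands are absolutely irreducible of distinct dimensions. An automorphism of $L$ that fixes this character therefore fixes the character of the summand $j=1$, and is trivial by Proposition~\ref{prop:seed}(v). It remains to change the exponents.

\emph{The deformation space.} The group $G_p$ stabilises a self-dual full flag in $\rho$, and $I_p$ acts on its graded pieces by $\chi^{2(n-i)}$, $1\le i\le n$. These characters are distinct modulo $p$, because $2(n-1)<p-1$. Consider the symplectic deformations of $\overline\rho$, as a representation of $G_S$ with multiplier $\mu_n$, in which $G_p$ stabilises a self-dual lift of this flag. We impose no condition at $2$, $3$ or $q$. The representation $\overline\rho$ is absolutely irreducible and the lift of the flag is unique. So this functor is represented by a complete Noetherian local $\cO_L$-algebra $R$ (cf.\ \cite[\S\S3, 4.1]{Pa}). Let $X$ be its rigid generic fibre.

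Let $\theta_1,\dots,\theta_n$ be the characters of $G_p$ on the graded pieces of the universal flag; they satisfy $\theta_i\theta_{n+1-i}=\mu_n$. By local class field theory, $\theta_1,\dots,\theta_r$ define a map $\kappa:X\to W$ to the space of $r$-tuples of characters of $1+p\Z_p$, which is an open polydisc of dimension $r$ over $L$. The image of a point under $\kappa$ determines all the $\theta_i|_{I_p}$. Let $x\in X(L)$ be the point given by $\rho$. We claim that $\kappa$ is \'etale at $x$.

The completed local ring of $X$ at $x$ represents the same deformation problem for $\rho\otimes L$ on Artinian $L$-algebras (cf.\ \cite[\S9]{Ki}). Let $\fg=\mathfrak{sp}_n(L)$, and let $\fb$ be the stabiliser of the flag. The tangent space of this problem is $H^1(C)$, and its obstructions lie in $H^2(C)$, where $C$ is the mapping fibre of the map of cochain complexes $C^\bullet(G_S,\fg)\to C^\bullet(G_p,\fg/\fb)$. Inertia acts on the constituents of $\fg/\fb$ by characters $\chi^{-2j}$ with $j\ge1$. Hence $H^0(G_p,\fg/\fb)=H^2(G_p,\fg/\fb)=0$, and there is an exact sequence
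\[
0\to H^1(C)\to H^1(G_S,\fg)\to H^1(G_p,\fg/\fb)\to H^2(C)\to H^2(G_S,\fg)\to0 .
\]
The local Euler characteristic formula gives $\dim H^1(G_p,\fg/\fb)=r^2$. As $\mu_n$ is odd, the $-1$-eigenspace of complex conjugation on $\fg$ has dimension $r^2+r$. Also $H^0(G_S,\fg)=0$. The global Euler characteristic formula now yields
\begin{equation}\label{eq:euler}
\dim H^1(C)-\dim H^2(C)=r .
\end{equation}

Let $c\in H^1(C)$ lie in the kernel of $d\kappa$. The corresponding deformation to the dual numbers, viewed as an $L$-representation of $G_p$, is ordinary with exponents $2(n-i)$. It is therefore crystalline, which means that $c|_{G_p}\in H^1_f(G_p,\fg)$.

For $v\in\{2,3,q\}$ we have $H^0(G_v,\fg(1))=0$. If $v=2$ or $v=q$, this holds because the eigenvalues of a Frobenius element on $\fg$ have complex absolute value $1$. If $v=3$, it holds because $G_3$ acts on the inertia invariants of the $j$-th summand of \eqref{eq:cg} by $\chi^j$, with $j\ge0$. By local duality $H^2(G_v,\fg)=0$. So $\dim H^1(G_v,\fg)=\dim H^0(G_v,\fg)$, and every class in $H^1(G_v,\fg)$ is unramified.

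Thus $c\in H^1_f(\Q,\fg)$, and $c=0$ by Theorem~\ref{thm:nt}. So $d\kappa$ is injective and $\dim H^1(C)\le r$. By \eqref{eq:euler}, $H^2(C)=0$ and $d\kappa$ is bijective. This proves the claim.

\emph{Changing the weight.} By the inverse function theorem, $\kappa:X(L)\to W(L)$ is a homeomorphism between neighbourhoods of $x$ and of $\kappa(x)$. For $N\ge1$ put
\[
e_1=2(n-1)+(p-1)p^N,\qquad e_i=2(n-i)\quad(1<i<n),\qquad e_n=-(p-1)p^N .
\]
The points $(\chi^{e_1},\dots,\chi^{e_r})$ of $W(L)$ tend to $\kappa(x)$. For large $N$ they lift to points of $X(L)$ tending to $x$. We obtain representations $\rho^{(N)}:G_S\to\GSp_n(\cO_L)$ which converge to $\rho$ and are ordinary with exponents $e_i$. They satisfy (1) and (2).

The field $L$ has finitely many proper subfields containing $\Q_p$, and they are closed. So (4) holds for large $N$. The group $\rho^{(N)}(I_3)$ is pro-$p$. It is therefore generated by the image $u_N$ of a fixed generator of tame inertia, and $u_N$ is conjugate to $u_N^3$. Hence the eigenvalues of $u_N$ lie in a finite set of roots of unity that depends only on $n$. The $u_N$ converge to a unipotent element $u$ with $(u-1)^{n-1}\neq0$, so (3) holds for large $N$ as well. We take $\rho_n=\rho^{(N)}$.
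\end{proof}

The perfect group $\SL_2(\F_p)$ lies in $\overline\rho_f(G_{\Q(\zeta_p)})$, so $\overline\rho_n$ is absolutely irreducible on $G_{\Q(\zeta_p)}$. Moreover $p>4m+2\ge2(n+1)$. By Theorem~\ref{thm:blggt}, $\rho_n$ belongs to a strictly compatible system $(\rho_{n,\lambda})_\lambda$ over a number field $M_n\subset\Qb$.

\begin{prop}\label{prop:monodromy}
For every $\lambda\nmid3$, the representation $\rho_{n,\lambda}$ is symplectic with multiplier $\mu_n$, and the Zariski closure of its image contains $\Sp_n$.
\end{prop}

\begin{proof}
Let $H$ be the derived group of the identity component of the Zariski closure. It is semisimple. By strict compatibility at $3$ it contains a unipotent element with one Jordan block, so by the Jacobson--Morozov theorem it contains $\Sym^{n-1}\SL_2$. In particular $\rho_{n,\lambda}$ is absolutely irreducible. The isomorphism $\rho_n\cong\rho_n^\vee\otimes\mu_n$ passes to $\rho_{n,\lambda}$ by Chebotarev's theorem. The resulting pairing is invariant under $\Sym^{n-1}\SL_2$, hence alternating.

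The only connected semisimple groups between $\Sym^{n-1}\SL_2$ and $\Sp_n$ are these two \cite[Theorem 11.6]{Ka88}. If $H=\Sym^{n-1}\SL_2$, then the Hodge--Tate cocharacter takes values in $\mathbb{G}_m\cdot H$, and the Hodge--Tate weights form an arithmetic progression. For $n\ge4$ this contradicts Theorem~\ref{thm:deform}(2).
\end{proof}

\section{Middle convolution and transvections}\label{sec:mc}

This section is independent of the previous two. Its purpose is the following theorem, in which the bound on $n$ does not involve $\ell$.

\begin{thm}\label{thm:large}
Let $d\ge1$ and let $m>3$ be a prime, with $m\equiv3\pmod4$ if $d$ is odd. Let $\ell\equiv1\pmod 4$ be a prime of order $2d$ modulo $m$. Then for every even $n\ge2m-2$ the group $\PSp_n(\F_{\ell^d})$ is the Galois group of a regular extension of $\Q(t)$.
\end{thm}

We first need covers with dihedral group $D_m$ of order $2m$, with control of the parity of the number of branch points.

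\begin{lem}\label{lem:dihedral}
Let $m>3$ be a prime and $a$ a positive integer. Let $b=m-1$, or let $b=(m-1)/2$ and $m\equiv3\pmod4$. There is a regular $D_m$-extension of $\Q(x)$ with inertia of order $2$ at $\pm\sqrt a$, inertia of order $m$ at $b$ further points of $\mathbb{A}^1(\Qb)$, and no other branch points on $\mathbb{P}^1$.
\end{lem}

\begin{proof}
Put $Z=\Q(\zeta_m)$ and $m^*=(-1)^{(m-1)/2}m$, and let $\omega:\Gal(Z/\Q)\to(\Z/m)^\times$ be the cyclotomic character. Let $Y$ be the conic $y^2=m^*(x^2-a)$, with the involution $w:y\mapsto-y$. Over $Z$ it has the coordinate $z=x+y/\sqrt{m^*}$, and $x=(z+a/z)/2$. The pole $P_\infty$ of $z$ is defined over $\Q(\sqrt{m^*})$.

Let $P\in Y(Z)$ be a point $z=z_0\neq0$. Let $\vartheta\in H^1(\Q(Y),\Z/m)$ be the corestriction of the Kummer character of $z-z_0$ on $Z(Y)$. Over $\Qb$, it is the Kummer character of a function whose divisor modulo $m$ is
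\[
\sum_{\tau\in\Gal(Z/\Q)}\omega(\tau)^{-1}(\tau P-\tau P_\infty)=\sum_\tau\omega(\tau)^{-1}\tau P .
\]
The terms with $P_\infty$ cancel because the squares in $(\Z/m)^\times$ have sum zero. The character $\vartheta-w^*\vartheta$ is inverted by $w$, and its divisor is
\[
\Delta=\sum_\tau\omega(\tau)^{-1}(\tau P-w\tau P).
\]

For $b=m-1$, choose $z_0$ so that $x(P)$ generates $Z$. For $b=(m-1)/2$, choose $z_0$ real so that $x(P)$ generates the real subfield of $Z$. Both choices are possible, since each asks that $z_0$ avoid a proper Zariski closed subset of a $\Q$-vector space. In the first case the $2(m-1)$ points in $\Delta$ are distinct. In the second case complex conjugation sends $P$ to $wP$, so $\Delta=2\sum_\tau\omega(\tau)^{-1}\tau P$, with $m-1$ distinct points.

In both cases the support of $\Delta$ lies over exactly $b$ finite points, different from $\pm\sqrt a$. So $\vartheta-w^*\vartheta$ cuts out a geometrically nontrivial cyclic extension of $\Q(Y)$, which is dihedral over $\Q(x)$ and has the stated ramification.
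\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $k=\F_{\ell^d}$ and $a=\ell^d$. Since $\ell^d\equiv-1\pmod m$, the quadratic extension $k'$ of $k$ contains an element $\zeta$ of order $m$ and norm $1$. For every such $\zeta$ we have $k=\F_\ell(\zeta+\zeta^{-1})$. Multiplication by $\zeta$ and conjugation define an absolutely irreducible action of $D_m$ on the $k$-plane $k'$, which preserves the norm form.

Let $j\in k'$ be nonzero of trace zero. Multiplication by $j$ commutes with the rotations in $D_m$ and anticommutes with the reflections. It scales the norm form by $\nu=-j^2$. Since $-1$ is a square in $k$ and $j^2$ is not, $\nu$ \emph{is not a square in} $k$.

\emph{The local system.} Choose $b$ and a polynomial $h$ as follows.
\[
\begin{array}{l|c|c}
 & b & h\\ \hline
n\equiv0\pmod4 & m-1 & (x-\sqrt a)\,h_0\\
n\equiv2\pmod4,\ d\text{ odd} & (m-1)/2 & (x-\sqrt a)\,h_0\\
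n\equiv2\pmod4,\ d\text{ even} & m-1 & h_0
\end{array}
\]
Here we first take the cover of Lemma~\ref{lem:dihedral}, and then a separable $h_0\in\Q[x]$ of degree $e=n/2-b$ which vanishes at none of its branch points. In every case $\deg h$ is odd. Let $\Sigma$ consist of the branch points and the roots of $h_0$, and let $U=\mathbb{A}^1_\Q\setminus\Sigma$.

The cover and the action on $k'$ give an orthogonal lisse $k$-sheaf $\cF$ of rank two on $U$. Write $\cL_g$ for the quadratic sheaf of $\sqrt g$, and put $\cG=\cF\otimes\cL_h$ on $U_{\Q(\sqrt a)}$. Its local monodromy is a reflection at $\pm\sqrt a$, a rotation of order $m$ at $b$ points, and $-1$ at the roots of $h_0$.

Let $\cV$ be the middle convolution of $\cG$ with the quadratic character. This is the lisse sheaf on $U_{\Q(\sqrt a)}$ with stalks
\[
\cV_t=H^1\bigl(\mathbb{P}^1_{\Qb},\ \iota_*(\cG\otimes\cL_{t-x})\bigr),
\]
where $\iota$ is the inclusion of $U\setminus\{t\}$. Poincar\'e duality gives a perfect alternating pairing on $\cV$ with values in $k(-1)$. The sheaf $\cG\otimes\cL_{t-x}$ is unramified at infinity, so the Euler characteristic formula gives
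\[
\operatorname{rank}\cV=(2+2b+2e+2)-4=n .
\]

We use two standard properties of middle convolution. First, since $\cG$ is geometrically absolutely irreducible of rank at least two, $\cV$ is geometrically absolutely irreducible. Second, at each point of $\Sigma$, with inertia group $I$, the representation $\cV/\cV^I$ is the twist of $\cG/\cG^I$ by the quadratic character of $I$. These are due to Katz \cite{Ka96}; for finite coefficient fields see \cite[\S\S3, 4]{DR00}, \cite{Vo} and \cite{Ha}.

\emph{Geometric monodromy.} The geometric monodromy group $\Gamma\subset\Sp_n(k)$ is thus irreducible. It is generated by local monodromies $g$ at the points of $\Sigma$, and these are of three kinds:
\begin{itemize}
\item nontrivial transvections, at $\pm\sqrt a$;
\item elements with $g-1$ of rank two and nontrivial eigenvalues $-\zeta^{\pm1}$, for some $\zeta$ of order $m$;
\item unipotent elements with $g-1$ of rank two, at the roots of $h_0$.
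\end{itemize}
None of them has the eigenvalue $-1$.

Suppose that $\Gamma$ permutes the summands of a decomposition into at least two nondegenerate subspaces. By irreducibility, one of the generators $g$ moves a summand $A$, in a cycle of length $c\ge2$. Then $2\ge\operatorname{rank}(g-1)\ge(c-1)\dim A$, so $c=\dim A=2$. On the four-dimensional space $A\oplus gA$ the element $g$ has the eigenvalue $1$ and is conjugate to $-g$. So it has the eigenvalue $-1$, a contradiction.

By Theorem~\ref{thm:transv}, a conjugate of $\Sp_n(k_0)$ is normal in $\Gamma$, for some $k_0\subset k$. By Lemma~\ref{lem:normal}(a), after conjugation each $g\in\Gamma$ has the form $zg_0$ with $g_0\in\GSp_n(k_0)$, and $z^2=\mu(g_0)^{-1}\in k_0$. So $\tr(g^2)\in k_0$. For a generator of the second kind this trace is $n-2+\zeta^2+\zeta^{-2}$, which generates $k$. Hence $\Gamma=\Sp_n(k)$.

\emph{Arithmetic monodromy.} It remains to extend the geometric projective representation to a homomorphism $\pi_1(U)\to\PSp_n(k)$. If $d$ is even, then $\cV$ is defined over $\Q$, and its multiplier $\chi^{-1}$ takes values in $\F_\ell^\times$, which consists of squares of $k$. This finishes the proof in that case.

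Let $d$ be odd, so that $\Q(\sqrt a)=\Q(\sqrt\ell)$. Let $\cV'$ be the conjugate of $\cV$; it is built in the same way from $h'=(x+\sqrt a)h_0$. Over $\Qb$ we have $\det\cF\cong\cL_{x^2-a}$, and hence $\cL_{h'}\cong\cL_h\otimes\det\cF$. Multiplication by $j$ therefore gives a geometric isomorphism $\cF\otimes\cL_{h'}\to\cF\otimes\cL_h$. It induces a geometric isomorphism $\phi:\cV'\to\cV$, which scales the pairing by $\nu$.

The group $\pi_1(U)$ acts on the induced representation $\cV_t\oplus\cV'_t$, scaling the sum of the two pairings by $\chi^{-1}$. For $g\in\pi_1(U)$ define a similitude of $\cV_t$ by
\[
\varrho(g)=
\begin{cases}
g|_{\cV_t}&\text{if $g$ fixes }\sqrt\ell,\\
\phi\circ g|_{\cV_t}&\text{otherwise.}
\end{cases}
\]
For $\gamma$ in the geometric fundamental group we have $\varrho(g)\varrho(\gamma)\varrho(g)^{-1}=\varrho(g\gamma g^{-1})$. By Schur's lemma, $\varrho$ induces a homomorphism $\pi_1(U)\to\PGSp_n(k)$.

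The multiplier of $\varrho(g)$ is $\chi(g)^{-1}$ in the first case and $\nu\chi(g)^{-1}$ in the second. As $\ell\equiv1\pmod4$ and $d$ is odd, $\chi(g)$ is a square in $k$ exactly when $g$ fixes $\sqrt\ell$. So the multiplier is always a square. The arithmetic and geometric projective images are thus both $\PSp_n(k)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We now prove Theorem~\ref{thm:main}. Fix $d$, and take $m$, $p$, $f$ and $L$ from Proposition~\ref{prop:seed}. For even $n\le2m$ let $(\rho_{n,\lambda})_\lambda$ be the compatible system of Section~\ref{sec:systems}. For almost all primes $v$, put
\[
\alpha_{n,v}=\tr\rho_n(\Frob_v),\qquad \beta_{n,v}=\alpha_{n,v}^2/\mu_n(\Frob_v).
\]
These numbers lie in $M_n\cap L$. By Theorem~\ref{thm:deform}(4) and the density of the Frobenius elements, for each $n$ the $\beta_{n,v}$ generate $L$ over $\Q_p$.

Let $\varphi\in G_p\subset G_\Q$ be a Frobenius element, and put
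\[
\sigma=\varphi^{[L:\Q_p]/d}.
\]
It acts on $L$ with order exactly $d$. Hence:
\begin{enumerate}[(a)]
\item $\sigma^d$ fixes every $\alpha_{n,v}$;
\item for each even $n\le 2m$ and each $0<i<d$, there is a $v$ with $\sigma^i\beta_{n,v}\ne\beta_{n,v}$;
\item $\sigma$ fixes $\zeta_4$ and acts on $\Q(\zeta_m)$ with order $2d$.
\end{enumerate}
The last assertion follows from Proposition~\ref{prop:seed}(i) and (ii).

Let $E$ be a finite Galois extension of $\Q$ containing $\zeta_{4m}$ and the fields $M_n$. Let $\mathcal{P}$ be the set of primes $\ell$ that are unramified in $E$ and lie below a prime $\mathfrak l$ of $E$ with Frobenius element $\sigma|_E$. It has positive density. We remove from $\mathcal{P}$ the primes at which the conclusion of Lemma~\ref{lem:larsen} fails for one of our finitely many systems; the lemma applies by Proposition~\ref{prop:monodromy}. We also fix one $v$ for each pair $(n,i)$ in (b), and remove these primes $v$ together with the finitely many $\ell$ above which one of the differences $\sigma^i\beta_{n,v}-\beta_{n,v}$ is not a unit. The Dirichlet density of $\mathcal{P}$ is unchanged.

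Let $\ell\in\mathcal{P}$. By (c), $\ell\equiv1\pmod4$ and $\ell$ has order $2d$ modulo $m$. For $n\ge2m-2$, Theorem~\ref{thm:large} realises $\PSp_n(\F_{\ell^d})$ regularly over $\Q(t)$. Hilbert's irreducibility theorem then realises it over $\Q$.

Finally let $n\le2m$, and let $\lambda$ be the prime of $M_n$ below $\mathfrak l$. After conjugation, the image of $\overline\rho_{n,\lambda}$ contains some $\Sp_n(k)$ as a normal subgroup. The element $\sigma$ acts modulo $\mathfrak l$ as the $\ell$-th power map. By (a), all traces of $\overline\rho_{n,\lambda}$ lie in $\F_{\ell^d}$. By (b), the values of $(\tr\overline\rho_{n,\lambda})^2/\overline\mu_n$ do not all lie in a proper subfield of $\F_{\ell^d}$. So $k=\F_{\ell^d}$ by Lemma~\ref{lem:normal}(a). The multiplier $(\varepsilon\chi^2)^{n-1}$ takes square values modulo $\ell$, because $\ell\equiv1\pmod4$. By Lemma~\ref{lem:normal}(b), the projective image of $\overline\rho_{n,\lambda}$ is $\PSp_n(\F_{\ell^d})$. This completes the proof of Theorem~\ref{thm:main}.\qed

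\begin{thebibliography}{BLGGT}

\bibitem[ADSW]{ADSW} S.~Arias-de-Reyna, L.~Dieulefait, S.~W.~Shin, G.~Wiese, \emph{Compatible systems of symplectic Galois representations and the inverse Galois problem III}, Math. Ann. 361 (2015).

\bibitem[ADW]{ADW} S.~Arias-de-Reyna, L.~Dieulefait, G.~Wiese, \emph{Compatible systems of symplectic Galois representations and the inverse Galois problem II}, Pacific J. Math. 281 (2016).

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[BCG]{BCG} G.~Boxer, F.~Calegari, T.~Gee, \emph{Cuspidal cohomology classes for $\GL_n(\Z)$}, J. Amer. Math. Soc. 38 (2025).

\bibitem[CO]{CO} H.~Cohen, J.~Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, in Lecture Notes in Math. 627, Springer, 1977.

\bibitem[De]{De} M.~Dettweiler, \emph{Galois realizations of classical groups and the middle convolution}, arXiv:math/0605381.

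\bibitem[DR00]{DR00} M.~Dettweiler, S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000).

\bibitem[DR23]{DR23} M.~Dettweiler, S.~Reiter, \emph{On Galois realizations of special linear groups}, arXiv:2309.14115.

\bibitem[DW]{DW} L.~Dieulefait, G.~Wiese, \emph{On modular forms and the inverse Galois problem}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Ha]{Ha} C.~Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. 141 (2008).

\bibitem[Ka88]{Ka88} N.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.

\bibitem[Ka96]{Ka96} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, 1996.

\bibitem[KLS]{KLS} C.~Khare, M.~Larsen, G.~Savin, \emph{Functoriality and the inverse Galois problem}, Compos. Math. 144 (2008).

\bibitem[Ki]{Ki} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

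\bibitem[La]{La} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).

\bibitem[Ne]{Ne} S.~Nesterov, \emph{Simple Lie groups of type $A_n$ as Galois groups over $\Q$}, arXiv:2604.27402.

\bibitem[NT1]{NT1} J.~Newton, J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. IH\'ES 134 (2021).

\bibitem[NT2]{NT2} J.~Newton, J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Pa]{Pa} S.~Patrikis, \emph{Deformations of Galois representations and exceptional monodromy}, Invent. Math. 205 (2016).

\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, Ast\'erisque 223 (1994).

\bibitem[Ri]{Ri} K.~Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. 27 (1985).

\bibitem[Sh]{Sh} K.-y.~Shih, \emph{On the construction of Galois extensions of function fields and number fields}, Math. Ann. 207 (1974).

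\bibitem[TV]{TV} J.~Thompson, H.~V\"olklein, \emph{Symplectic groups as Galois groups}, J. Group Theory 1 (1998).

\bibitem[V\"o]{Vo} H.~V\"olklein, \emph{The braid group and linear rigidity}, Geom. Dedicata 84 (2001).

\bibitem[Zy1]{Zy1} D.~Zywina, \emph{The inverse Galois problem for $\mathrm{PSL}_2(\F_p)$}, Duke Math. J. 164 (2015).

\bibitem[Zy2]{Zy2} D.~Zywina, \emph{The inverse Galois problem for orthogonal groups}, arXiv:1409.1151.

\end{thebibliography}

\end{document}
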